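\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,bm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{booktabs,multirow}
\SetKwProg{Procedure}{Procedure}{}{}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\diff}{\mathrm{diff}}
\newcommand{\parent}{\mathrm{par}}
\newcommand{\Start}{\mathsf{start}}
\newcommand{\Goal}{\mathsf{goal}}

\title{Shortest Path Trees under Edge Deletions\\ with Near-Linear Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the edges of a graph fail one after another, a shortest path tree must be modified repeatedly, and in applications such as routing every modification has a cost.
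We ask how many times in total the vertices must change their parents, a quantity known as the recourse.
Exact trees require recourse $\Omega(n^2)$ on $n$-vertex graphs.
To our knowledge, no bound polynomially below $n^2$ was known for approximate trees in general graphs either.

We determine the answer up to polylogarithmic factors.
For any oblivious sequence of edge deletions and weight increases in a directed graph with weights in $\{1,\dots,W\}$, we maintain a $(1+\epsilon)$-approximate shortest path tree with expected recourse $\widetilde{O}(\epsilon^{-1}n\log (nW))$.
The tree is a subgraph of the input, and the bound depends on neither the number of edges nor the number of updates.
We show that $\Omega(\epsilon^{-1}n\log W)$ changes are necessary even offline, and that deterministic algorithms need $\Omega(m)$ changes on graphs with $m$ edges.
For a single pair of vertices in an unweighted graph, we maintain a $(1+\epsilon)$-approximate walk whose recourse is within a factor $O(\epsilon^{-1}\log^3 n)$ of the offline optimum.

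Both algorithms rely on a way to maintain a path in a layered graph, which chooses midpoints recursively according to a damped count of the surviving paths.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

A shortest path tree is often a configuration that a system puts into operation.
For example, the parent of a vertex may be the next hop in a router's forwarding table.
Links fail or become slower over time, and the tree has to follow.
However, changing it is undesirable for several reasons:
\begin{itemize}
\itemsep=0pt
\item Each new parent has to be communicated to, and installed at, the vertex concerned.
\item Traffic may be delayed or lost while a route is being switched.
\item An algorithm that uses the tree as a subroutine must process every change made to it.
\end{itemize}

Unfortunately, a single failure can affect almost the whole tree.
Suppose that the source reaches many vertices through either of two gateways $a$ and $b$, and that $a$ is slightly closer.
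If one failure makes $a$ slightly farther than $b$, then all these vertices move to $b$, and the next failure can move them all back.
Tolerating a small error removes this particular oscillation.
It is much less clear what to do in general, because a path can pass through many such junctions and the errors tolerated at them add up.

In this work, we show that a small relative error always suffices to make the tree almost static.
Over an arbitrarily long sequence of failures, an average vertex needs to change its parent only polylogarithmically many times, provided that the weights are polynomially bounded.
We begin by identifying the setting in which such a guarantee is possible.

\subsection{Recourse}

\paragraph{Model.}
Let $G=(V,E)$ be a simple directed graph with $n\geq 2$ vertices and $m$ edges, and let $s\in V$ be a source.
An undirected graph is treated by orienting each edge both ways.
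A \emph{decremental sequence} is a sequence of weight vectors
\[
    w_0\leq w_1\leq \dots\leq w_T,\qquad w_t\in(\{1,\dots,W\}\cup\{\infty\})^E,
\]
where the inequalities are coordinatewise and weight $\infty$ means that the edge has been deleted.
One step may change any number of weights.
The graph is \emph{unweighted} if $W=1$.
Let $d_t(v)$ be the distance from $s$ to $v$ under $w_t$.

\begin{definition}[Recourse of trees]\label{def:tree}
An \emph{$\alpha$-approximate shortest path tree} at time $t$ is a subgraph of $G$ that is a tree directed away from $s$, spans exactly the vertices $v$ with $d_t(v)<\infty$, and contains an $s$-$v$ path of weight at most $\alpha\cdot d_t(v)$ for each of them.
We write $\parent_t(v)$ for the parent of $v$, and $\parent_t(v)=\bot$ if $v$ has none.
The \emph{recourse} of a sequence of such trees is
\[
    \sum_{t=1}^T\left|\{v\in V:\parent_t(v)\neq \parent_{t-1}(v)\}\right|.
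\]
\end{definition}
An online algorithm must output the tree for time $t$ after seeing only $w_0,\dots,w_t$.

\paragraph{First attempt: exact trees.}
The gateway example can be realized in a sparse unweighted graph.
\begin{theorem}\label{thm:lb-exact}
There are unweighted graphs with $O(n)$ edges and decremental sequences on which every sequence of exact shortest path trees has recourse $\Omega(n^2)$.
\end{theorem}
For unweighted graphs, this is nearly tight by a standard argument.
Order the vertices at random, and let each vertex $v$ choose its first in-neighbor at distance $d_t(v)-1$.
While $d_t(v)$ stays the same, the set of candidates only shrinks, and so the choice changes $O(\log n)$ times in expectation.
The expected recourse is therefore $O(n^2\log n)$.

The example also explains why we do not allow insertions along with deletions.
By alternately disconnecting and reconnecting the two gateways, an adversary can force $\Omega(n)$ changes per update, whatever the approximation ratio.

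\paragraph{Second attempt: deterministic algorithms.}
Approximation alone is not enough, because an adversary that knows the tree can keep deleting its edges.
\begin{theorem}\label{thm:lb-det}
Any deterministic online algorithm has recourse $\Omega(m)$ on some unweighted instance, regardless of its approximation ratio.
This holds for every density from $m=\Theta(n)$ to $m=\Theta(n^2)$.
\end{theorem}

\paragraph{Third attempt: randomized approximation algorithms.}
We therefore consider randomized algorithms and assume that the decremental sequence is \emph{oblivious}, that is, fixed independently of the random choices.
Our question is the following:
\begin{quote}
Can a $(1+\epsilon)$-approximate shortest path tree be maintained with near-linear expected recourse?
\end{quote}
We are not aware of an earlier bound of the form $O(n^{2-\delta})$ that holds for all graphs, even when the tree only has to span the reachable vertices.
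Such a bound cannot be read off from the running time of a dynamic algorithm, since there can be $\Theta(n^2)$ updates to process.

\subsection{Low-Recourse Algorithms for Shortest Paths}

We answer the question affirmatively.
Table~\ref{tab:results} lists our bounds, where $\widetilde{O}(\cdot)$ hides factors polylogarithmic in $n/\epsilon$.

\begin{table}[t!]
\centering
\caption{Recourse over a whole decremental sequence. The upper bounds hold in expectation. The single-pair bounds are for unweighted graphs and are ratios to the offline optimum.}\label{tab:results}
\begin{tabular}{lllll}
\toprule
Problem & Approximation & Algorithm & Recourse & Reference\\
\midrule
\multirow{5}{*}{Tree} & $1+\epsilon$ & randomized & $\widetilde{O}(\epsilon^{-1}n\log(nW))$ & Sec.~\ref{sec:tree}\\
& $1+\epsilon$ & offline & $\Omega(\epsilon^{-1}n\log W)$ & Sec.~\ref{sec:lower}\\
& exact & offline & $\Omega(n^2)$ & Sec.~\ref{sec:lower}\\
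& any & randomized & $\Omega(n\log n)$ & Sec.~\ref{sec:lower}\\
& any & deterministic & $\Omega(m)$ & Sec.~\ref{sec:lower}\\
\midrule
\multirow{3}{*}{Single pair} & $1+\epsilon$ & randomized & $O(\epsilon^{-1}\log^3 n)$ & Sec.~\ref{sec:pair}\\
& any & randomized & $\Omega(\log n)$ & Sec.~\ref{sec:lower}\\
& any & deterministic & $\Omega(m)$ & Sec.~\ref{sec:lower}\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Shortest path tree.}
For any $\epsilon\in(0,1]$, we give an online algorithm that maintains a $(1+\epsilon)$-approximate shortest path tree with expected recourse
\[
    O\left(\epsilon^{-1}n\log^4 n\cdot \log(n/\epsilon)\cdot \log(nW)\right).
\]
The approximation guarantee holds with probability one; only the recourse is random.
We also show that recourse $\Omega(\epsilon^{-1}n\log W)$ is unavoidable when $\epsilon\leq 1/4$ and $W\geq 9\epsilon^{-2}$, even if the sequence is known in advance.
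In this range, our bound is optimal in $n$, $\epsilon$, and $W$ simultaneously, up to a factor polylogarithmic in $n/\epsilon$.

\paragraph{Single-pair shortest path.}
Suppose that the graph is unweighted and that we need only a walk $P_t$ from $s$ to one target $z$, which remains reachable until time $T$.
Let $\chi(P)\in\mathbb{Z}^E$ record how many times the walk $P$ uses each edge.
The recourse of $P_0,\dots,P_T$ is
\[
    \|\chi(P_0)\|_1+\sum_{t=1}^T\|\chi(P_t)-\chi(P_{t-1})\|_1 .
\]
By the triangle inequality, every sequence of walks has recourse at least $d_T(z)$.
We maintain a walk of length at most $(1+\epsilon)d_t(z)$ with expected recourse $O(\epsilon^{-1}\log^3 n)\cdot d_T(z)$.
In other words, following all the deletions online costs little more than writing down the final path once.

\medskip
Our results concern recourse, and they leave two questions open.
First, our algorithms take polynomial time per update, and we do not know how to implement them in almost-linear total time.
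Second, we do not know whether deterministic algorithms can maintain an approximate tree with recourse close to the lower bound of Theorem~\ref{thm:lb-det} on sparse graphs.

\subsection{Application: Stable Routing Tables}

A \emph{routing table} specifies, for each vertex $u$ and each destination $v$ reachable from $u$, the neighbor to which $u$ forwards a packet addressed to $v$.
It has \emph{stretch} $\alpha$ if every such packet arrives along a path at most $\alpha$ times as long as the shortest one.
The entries for a fixed destination $v$ are the parents in a shortest path tree rooted at $v$ in the reversed graph.
Running our algorithm once for each destination gives the following.

\begin{corollary}\label{cor:routing}
For any $\epsilon\in(0,1]$ and any oblivious decremental sequence, a routing table of stretch $1+\epsilon$ can be maintained online so that the expected number of times an entry is rewritten, averaged over all ordered pairs of vertices, is $O(\epsilon^{-1}\log^4 n\cdot\log(n/\epsilon)\cdot\log(nW))$.
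\end{corollary}

\subsection{Related Work}

\paragraph{Decremental shortest paths.}
The classical algorithm of Even and Shiloach~\cite{ES81} maintains an exact tree of an unweighted graph in $O(mn)$ total time.
For directed graphs, Bernstein, Probst Gutenberg, and Wulff-Nilsen~\cite{BGW20} maintain $(1+\epsilon)$-approximate distances in near-quadratic total time.
More recently, almost-linear total time was achieved for reachability and single-pair distances~\cite{BCK24}, and for single-source distances with path reporting~\cite{CLMW26}.
These results are about the time needed to maintain distances and to report paths on request.

The closest result to ours is due to Kyng, Meierhans, and Probst Gutenberg~\cite{KMG24}.
For undirected graphs, they deterministically maintain a $(1+\epsilon)$-approximate shortest path tree in $m^{1+o(1)}$ total time, and hence with $m^{1+o(1)}$ changes.
Their tree is not a subgraph of the input, but an auxiliary tree that embeds into it with small congestion.
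Our algorithm is randomized and slower, but it maintains an actual subtree, handles directed graphs, and makes a number of changes near-linear in $n$.

\paragraph{Online algorithms with recourse.}
Small amortized recourse is known to suffice for several problems, including the Steiner tree problem under terminal deletions~\cite{GK14} and bipartite matching under vertex arrivals~\cite{BHR19}.
Bhattacharya, Buchbinder, Levin, and Saranurak~\cite{BBLS23} compare the recourse with that of the best offline solution, and obtain competitive algorithms for set cover, load balancing, matching, and spanning trees.
Our single-pair result is a guarantee of this type in the decremental setting.

\paragraph{Sensitivity and Lipschitz continuity.}
A single edge deletion can force a shortest path algorithm to change $\Omega(n)$ edges of its output~\cite{VY21}, so our bounds have to be amortized.
Kumabe and Yoshida~\cite{KY23} gave a $(1+\epsilon)$-approximation algorithm for a single pair in an undirected graph whose output moves, in a weighted $\ell_1$ distance, by $O(\epsilon^{-1}\log^3 n)$ times the $\ell_1$ change in the weights.
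The resulting bound on the total movement grows with the total weight increase over all edges.
We use their technique of splitting a path recursively at a random pivot (see also~\cite{KY22}), with a different pivot distribution and a different analysis.

\paragraph{Learning with switching costs.}
Online learning algorithms can select paths while switching rarely~\cite{KV05}, but each switch may replace the entire path.
Our rule for retaining a pivot is that of the shrinking dartboard algorithm of Geulen, V\"ocking, and Winkler~\cite{GVW10}.
The logarithm of our damped count is a nested soft maximum whose temperature depends on the level.
Similar nested functions arise from dilated entropy regularizers for sequential games~\cite{HGPS10}.

\subsection{Technical Overview}

\paragraph{Layered graphs.}
Consider maintaining a path of length $h$ through a graph whose layers have at most $N$ nodes each.
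A natural strategy is to hold a uniformly random path and to draw a new one whenever it is destroyed.
Since there are at most $N^h$ paths, this happens $O(h\log N)$ times in expectation, and the recourse is $O(h^2\log N)$.
To save a factor of $h$, we must make sure that large changes are much rarer than small ones.

We describe a path by its midpoint, called the \emph{pivot}, and recursively by its two halves.
The number of paths satisfies the recurrence $C(u,v)=\sum_x C(u,x)C(x,v)$, where $x$ ranges over the middle layer.
We replace it with
\[
    Z(u,v)=\sum_x\sqrt{Z(u,x)Z(x,v)},
\]
and choose the pivot in proportion to its summand.
The square root reduces the logarithm of the count at the top level to $O(\log h\log N)$, so the top pivot changes only polylogarithmically many times.

One might fear that these factors multiply over the levels, because every new pivot starts two new subproblems.
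In fact, they add up.
We show that the expected cost incurred at each level in one update is at most $h$ times the decrease of $\ln Z$ at the \emph{top} level.
Summing over the levels and over time gives $O(h\log^2 h\log N)$.

\paragraph{Shortest path tree.}
Maintaining a separate path from $s$ to each vertex would cost $\widetilde{O}(n^2)$.
We shorten the paths with the standard hierarchy of random hubs~\cite{UY91,Ber16}.
There are about $n/2^i$ hubs of rank $i$, and each maintains a walk of about $2^i$ edges from some hub of rank $i+1$.
The total number of edges on these walks is $O(n\log n)$ in expectation.

It remains to extract a tree from the walks.
Taking an exact shortest path tree of their union would bring back the oscillation described above.
On the other hand, choosing arbitrarily wherever walks meet can create cycles or accumulate errors.
Our solution is to attach to each vertex of a walk a \emph{label} that bounds its distance from $s$, and to make the label part of the node of the layered graph.
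A label then changes only when the layered algorithm changes that node, which we have already paid for.
Each vertex takes its parent from the walk that gives it the smallest label.
Labels decrease by at least the edge weight along parent pointers, which yields both acyclicity and the approximation guarantee.

\subsection{Preliminaries}
We write $\log$ for the binary logarithm and $\ln$ for the natural logarithm.
Random variables are set in bold.
For a path $P$ ending at the first node of a path $Q$, their concatenation is denoted by $P\circ Q$.
We use the fact that $r\mapsto r\ln(1/r)$, with value $0$ at $r=0$, is concave on $[0,1]$.
In statements about running time, an arithmetic operation on reals, a square root, and a toss of a biased coin each count as one step.
Polynomial time means time polynomial in $n$, $\epsilon^{-1}$, and $\log W$.

\section{Paths in Layered Graphs}\label{sec:layered}

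In this section, we develop the subroutine used by both of our algorithms.
Let $h=2^k$ for an integer $k\geq 0$.
A \emph{layered graph} of \emph{length} $h$ and \emph{width} $N$ has disjoint layers $V_0,\dots,V_h$ of at most $N$ nodes each, where $|V_0|=|V_h|=1$ and every edge goes from a layer to the next one.
A \emph{full path} is a path from $V_0$ to $V_h$.
For two paths $P$ and $P'$ with the same endpoints, let $\diff(P,P')$ be the number of layers in which they visit different nodes.
We write $H'\subseteq H$ if $H'$ is obtained from $H$ by deleting edges.

\begin{theorem}\label{thm:layered}
There is a randomized online algorithm with the following guarantee.
Let $H_0\supseteq H_1\supseteq\dots\supseteq H_T$ be a fixed sequence of layered graphs of length $h$ and width $N$ such that $H_T$ has a full path.
Then the algorithm outputs a full path $\bm{P}_t$ of $H_t$ for each $t$, and
\[
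    \E\left[\sum_{t=1}^T\diff(\bm{P}_{t-1},\bm{P}_t)\right]\leq h\log^2 h\cdot\ln N .
\]
Each update takes time polynomial in $h$ and $N$.
\end{theorem}

We give the algorithm in Section~\ref{subsec:layered-alg}, determine its output distribution in Section~\ref{subsec:layered-dist}, and bound its recourse in Section~\ref{subsec:layered-rec}.

\subsection{Algorithm Description}\label{subsec:layered-alg}

For $0\leq j\leq k$, a \emph{segment of level $j$} is a pair $(u,v)\in V_p\times V_{p+2^j}$, where $p$ is a multiple of $2^j$.
If $j\geq 1$, its \emph{middle layer} is $V_{p+2^{j-1}}$.
For every $x$ in the middle layer, $(u,x)$ and $(x,v)$ are segments of level $j-1$.
There is exactly one segment of level $k$, and we call it the \emph{root segment}.

We define the \emph{damped count} $Z_H(u,v)$ of a segment as follows.
At level $0$, it is $1$ if $(u,v)$ is an edge of $H$, and $0$ otherwise.
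At level $j\geq 1$, it is
\[
    Z_H(u,v)=\sum_{x}\zeta_H(u,x,v),\qquad\text{where}\quad \zeta_H(u,x,v)=\sqrt{Z_H(u,x)Z_H(x,v)}
\]
and $x$ ranges over the middle layer.
A segment is \emph{alive} in $H$ if $H$ has a path between its two nodes.

\begin{lemma}\label{lem:count}
Let $(u,v)$ be a segment of level $j$.
\begin{enumerate}
\itemsep=0pt
\item[(i)] If $(u,v)$ is alive in $H$, then $1\leq Z_H(u,v)\leq N^j$. Otherwise, $Z_H(u,v)=0$.
\item[(ii)] If $H'\subseteq H$, then $Z_{H'}(u,v)\leq Z_H(u,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both claims are immediate for $j=0$.
Let $j\geq 1$ and assume them for level $j-1$.
Then $\zeta_H(u,x,v)$ lies in $[1,N^{j-1}]$ if $(u,x)$ and $(x,v)$ are both alive, and it is $0$ otherwise.
The segment $(u,v)$ is alive exactly when the former holds for some $x$, and there are at most $N$ choices of $x$.
This gives (i).
Deleting edges cannot increase any summand, which gives (ii).
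\end{proof}

Algorithm~\ref{alg:layered} defines two procedures.
The procedure $\textsc{Sample}(H,u,v)$ draws a path for a segment that is alive in $H$.
We denote its output distribution by $\mathcal{D}_H(u,v)$.
The procedure $\textsc{Repair}(H,H',P)$ takes graphs $H'\subseteq H$ and a path $P$ of $H$ whose endpoints form a segment alive in $H'$.
It returns a path of $H'$ with the same endpoints.

\begin{algorithm}[t!]
\caption{Maintaining a path in a layered graph}\label{alg:layered}
\Procedure{\textnormal{\textsc{Sample}$(H,u,v)$}}{
    \lIf{$(u,v)$ has level $0$}{\Return the edge $(u,v)$}
    Draw $\bm{x}$ from the middle layer with $\Pr[\bm{x}=x]=\zeta_H(u,x,v)/Z_H(u,v)$\;
    \Return $\textsc{Sample}(H,u,\bm{x})\circ\textsc{Sample}(H,\bm{x},v)$\;
}
\Procedure{\textnormal{\textsc{Repair}$(H,H',P)$}}{
    Let $u$ and $v$ be the first and last nodes of $P$\;
    \lIf{$(u,v)$ has level $0$}{\Return $P$}
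    Write $P=P^1\circ P^2$, where the two halves meet at the node $x$ of the middle layer\;
    Toss a coin that shows heads with probability $r(x)=\zeta_{H'}(u,x,v)/\zeta_H(u,x,v)$\;\label{line:coin}
    \eIf{the coin shows heads}{
        \Return $\textsc{Repair}(H,H',P^1)\circ\textsc{Repair}(H,H',P^2)$\;
    }{
        \Return $\textsc{Sample}(H',u,v)$\;
    }
}
\end{algorithm}

The procedure \textsc{Repair} is well defined.
The denominator in Line~\ref{line:coin} is positive because $P$ is a path of $H$, and $r(x)\leq 1$ by Lemma~\ref{lem:count}.
If the coin shows heads, then $r(x)>0$, so both halves are alive in $H'$ as the recursive calls require.

The algorithm of Theorem~\ref{thm:layered} obtains $\bm{P}_0$ by applying \textsc{Sample} to $H_0$ and the root segment.
For $t\geq 1$, it sets $\bm{P}_t=\textsc{Repair}(H_{t-1},H_t,\bm{P}_{t-1})$.
Every call uses fresh randomness.

\subsection{Output Distribution}\label{subsec:layered-dist}

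Fix graphs $H'\subseteq H$ and a segment $(u,v)$ of level $j$ that is alive in $H'$, and let
\[
    \rho=\frac{Z_{H'}(u,v)}{Z_H(u,v)}\in(0,1].
\]
For $j\geq 1$, let $p(x)$ and $p'(x)$ be the probabilities with which \textsc{Sample} chooses the pivot $x$ for this segment in $H$ and in $H'$, respectively.
We set $r(x)=0$ when $p(x)=0$, in which case $p'(x)=0$ as well.
Then
\begin{align}
    p(x)r(x)=\frac{\zeta_{H'}(u,x,v)}{Z_H(u,v)}=\rho\cdot p'(x)
    \qquad\text{and}\qquad
    \sum_x p(x)r(x)=\rho.\label{eq:keep}
\end{align}

\begin{lemma}\label{lem:distribution}
If $\bm{P}\sim\mathcal{D}_H(u,v)$, then $\textsc{Repair}(H,H',\bm{P})\sim\mathcal{D}_{H'}(u,v)$.
\end{lemma}
\begin{proof}
We use induction on $j$.
For $j=0$, both distributions are concentrated on the edge $(u,v)$.

Let $j\geq 1$.
Conditioned on tails, the output has distribution $\mathcal{D}_{H'}(u,v)$ by definition.
Conditioned on heads, the pivot has distribution $p'$ by~\eqref{eq:keep}.
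The coin depends on $\bm{P}$ only through the pivot.
Hence, given heads and the pivot $x$, the two halves are independent with distributions $\mathcal{D}_H(u,x)$ and $\mathcal{D}_H(x,v)$.
By the induction hypothesis, the repaired halves are independent with distributions $\mathcal{D}_{H'}(u,x)$ and $\mathcal{D}_{H'}(x,v)$.
Thus, the output has distribution $\mathcal{D}_{H'}(u,v)$ conditioned on heads as well.
\end{proof}

\subsection{Recourse}\label{subsec:layered-rec}

The next lemma charges the changes made at all levels of the recursion to the damped count of the outermost segment.

\begin{lemma}\label{lem:step}
If $\bm{P}\sim\mathcal{D}_H(u,v)$, then
\[
    \E\left[\diff\left(\bm{P},\textsc{Repair}(H,H',\bm{P})\right)\right]\leq j\cdot 2^j\ln\frac{Z_H(u,v)}{Z_{H'}(u,v)}.
\]
\end{lemma}
\begin{proof}
Let $c(u,v)$ denote the left-hand side.
We use induction on $j$; both sides are $0$ when $j=0$.

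Let $j\geq 1$.
For every $x$ with $r(x)>0$, the induction hypothesis gives
\begin{align}
    c(u,x)+c(x,v)\leq (j-1)2^{j-1}\ln\frac{Z_H(u,x)Z_H(x,v)}{Z_{H'}(u,x)Z_{H'}(x,v)}=(j-1)2^{j}\ln\frac{1}{r(x)},\label{eq:halves}
\end{align}
where the equality is due to the square root in the definition of $\zeta$.
By~\eqref{eq:keep}, the coin shows tails with probability $1-\rho$, and in that case at most $2^j$ nodes change.
Given heads and the pivot $x$, the halves have distributions $\mathcal{D}_H(u,x)$ and $\mathcal{D}_H(x,v)$, as in the proof of Lemma~\ref{lem:distribution}.
Therefore,
\begin{align*}
    c(u,v)&\leq 2^j(1-\rho)+\sum_{x:\,r(x)>0}p(x)r(x)\left(c(u,x)+c(x,v)\right)\\
    &\leq 2^j(1-\rho)+(j-1)2^j\sum_{x}p(x)\cdot r(x)\ln\frac{1}{r(x)}\\
    &\leq 2^j(1-\rho)+(j-1)2^j\cdot\rho\ln\frac{1}{\rho}\\
    &\leq j\cdot 2^j\ln\frac{1}{\rho}.
\end{align*}
Here, the second inequality uses~\eqref{eq:halves}, the third uses Jensen's inequality and~\eqref{eq:keep}, and the last uses $1-\rho\leq\ln(1/\rho)$ and $\rho\leq 1$.
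\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layered}]
Let $(u,v)$ be the root segment, and let $Z_t=Z_{H_t}(u,v)$.
By Lemma~\ref{lem:distribution}, we have $\bm{P}_t\sim\mathcal{D}_{H_t}(u,v)$ for every $t$.
By Lemmas~\ref{lem:step} and~\ref{lem:count},
\[
    \E\left[\sum_{t=1}^T\diff(\bm{P}_{t-1},\bm{P}_t)\right]
    \leq kh\sum_{t=1}^T\ln\frac{Z_{t-1}}{Z_t}
    = kh\ln\frac{Z_0}{Z_T}\leq k^2h\ln N .
\]
There are at most $2hN^2$ segments, and each damped count is a sum of at most $N$ terms.
Hence, all the counts can be recomputed in $O(hN^3)$ time per update.
\end{proof}

\section{Single-Pair Shortest Path}\label{sec:pair}

In this section, we apply Theorem~\ref{thm:layered} directly to obtain the following.

\begin{theorem}\label{thm:pair}
For any $\epsilon\in(0,1]$, there is a randomized online algorithm with polynomial update time that has the following guarantee on unweighted graphs.
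For any target $z\neq s$ and any oblivious decremental sequence with $d_T(z)<\infty$, it maintains an $s$-$z$ walk of length at most $(1+\epsilon)d_t(z)$ with expected recourse $O(\epsilon^{-1}\log^3 n)\cdot d_T(z)$.
\end{theorem}
\begin{proof}
Let $D_t$ be the smallest integer power of $1+\epsilon$ that is at least $d_t(z)$.
We divide time into maximal intervals on which $D_t$ is constant.
Consider an interval with value $D$.
Let $\ell=\lfloor D\rfloor$, and let $h$ be the smallest power of two with $h\geq\ell$.
Throughout the interval, we have $d_t(z)\leq \ell\leq(1+\epsilon)d_t(z)$, and hence $h\leq 2D\leq 4n$.

We construct a layered graph $H_t$ of length $h$ and width $n$.
Its layer $p$ is a copy of $\{s\}$ for $p=0$, of $V$ for $0<p<\ell$, and of $\{z\}$ for $\ell\leq p\leq h$.
A copy of $u$ is joined to a copy of $v$ in the next layer if $u=v$ or if $(u,v)$ is an edge of $G$ that is present at time $t$.
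Since $d_t(z)\leq\ell$, the graph $H_t$ has a full path.
Conversely, dropping the steps that stay at the same vertex turns any full path into an $s$-$z$ walk of length at most $\ell$.
We start the algorithm of Theorem~\ref{thm:layered} afresh in each interval and output this walk.

The first step of the interval contributes at most $2D$ to the recourse, as both the old and the new walk have length at most $D$.
Afterwards, each changed node accounts for at most two removed edges and two inserted edges.
Thus, the expected contribution of the interval is at most
\[
    2D+4h\log^2 h\cdot\ln n=O(D\log^3 n).
\]
The values $D$ of different intervals are distinct powers of $1+\epsilon$, all at most $(1+\epsilon)d_T(z)$.
Their sum is $O(\epsilon^{-1}d_T(z))$, which completes the proof.
\end{proof}

\section{Shortest Path Tree}\label{sec:tree}

In this section, we prove our main result.

\begin{theorem}\label{thm:tree}
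For any $\epsilon\in(0,1]$, there is a randomized online algorithm with polynomial update time that always maintains a $(1+\epsilon)$-approximate shortest path tree.
On any oblivious decremental sequence, its expected recourse is
\[
    O\left(\epsilon^{-1}n\log^4 n\cdot\log(n/\epsilon)\cdot\log(nW)\right).
\]
\end{theorem}

We present the algorithm in Section~\ref{subsec:tree-alg}.
Its approximation ratio and recourse are analyzed in Sections~\ref{subsec:tree-approx} and~\ref{subsec:tree-rec}, respectively.

\subsection{Algorithm Description}\label{subsec:tree-alg}

\paragraph{Hubs and budgets.}
Let $L=\lceil\log n\rceil$ and $\gamma=\epsilon/(6L)$.
We set $\bm{A}_0=V$ and $\bm{A}_L=\{s\}$.
For $0<i<L$, the set $\bm{A}_i$ contains $s$, and it contains each other vertex with probability $2^{-i}$.
All these choices are independent and are made once, at the beginning.
The members of $\bm{A}_i$ are the \emph{hubs of rank $i$}.

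For a reachable vertex $v\neq s$, let $D_t(v)$ be the smallest integer power of $1+\gamma$ that is at least $d_t(v)$.
We set $D_t(s)=0$, and $D_t(v)=\infty$ if $v$ is unreachable.
The \emph{budget} of $v$ at rank $i$ is
\[
    B_{i,t}(v)=(1+\gamma)^{2(L-i)}D_t(v).
\]
Budgets are determined by the input alone and are nondecreasing in $t$.
Since $(1+\gamma)^{2L+1}\leq e^{3L\gamma}=e^{\epsilon/2}\leq 1+\epsilon$, we have
\begin{align}
    B_{i,t}(v)\leq(1+\epsilon)d_t(v)\qquad(0\leq i\leq L).\label{eq:budget}
\end{align}
A \emph{phase} of a vertex $z\neq s$ is a maximal time interval on which $D_t(z)$ is finite and constant.
A finite value of $d_t(z)$ lies in $[1,nW]$, so $z$ has $O(\gamma^{-1}\log(nW))$ phases.

\paragraph{Layered graphs with labels.}
Let $0\leq i<L$, let $z\neq s$ be reachable at time $t$, and let $h\geq 2$ be a power of two.
We define a layered graph $\bm{H}_t(z,i,h)$ whose full paths describe ways of reaching $z$ from a hub of rank $i+1$ within budget.
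Let $\eta=\gamma D_t(z)/n$, and let $Y$ be the set of multiples of $\eta$ in $[0,B_{i,t}(z)]$.
The elements of $Y$ are called \emph{labels}.
Layer $0$ is $\{\Start\}$, layer $h$ is $\{\Goal\}$, and every other layer is a copy of $\{\Start\}\cup(V\times Y)$.
Between consecutive layers, we include the following edges whenever both endpoints exist:
\begin{enumerate}
\itemsep=0pt
\item[(a)] $\Start\to\Start$;
\item[(b)] $\Start\to(a,y)$ if $a\in\bm{A}_{i+1}$ and $y\geq B_{i+1,t}(a)$;
\item[(c)] $(u,y)\to(v,y')$ if $(u,v)\in E$ and $y'\geq y+w_t(u,v)$;
\item[(d)] $(z,y)\to\Goal$.
\end{enumerate}
By~\eqref{eq:budget}, we have $|Y|\leq 2n/\gamma+1$, so all these graphs have width at most some $N=O(n^2/\gamma)$.

Two monotonicity properties follow from the definition.
First, during a phase of $z$, the node set is fixed and edges can only disappear, because weights and budgets never decrease.
Second, if $\bm{H}_t(z,i,h)$ has a full path, then so does $\bm{H}_t(z,i,2h)$, as we can prepend edges of type~(a).
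The next lemma tells us how large $h$ needs to be.

\begin{lemma}\label{lem:feasible}
Suppose that some shortest $s$-$z$ path at time $t$ contains a vertex $a\in\bm{A}_{i+1}$ that is followed by exactly $q\geq 0$ edges.
Then $\bm{H}_t(z,i,h)$ has a full path whenever $h\geq q+2$.
\end{lemma}
\begin{proof}
Let $a=v_0,v_1,\dots,v_q=z$ be the final part of that path.
Let $y_0$ be $B_{i+1,t}(a)$ rounded up to a multiple of $\eta$.
For $1\leq j\leq q$, let $y_j$ be $y_{j-1}+w_t(v_{j-1},v_j)$ rounded up in the same way.
Writing $\beta=(1+\gamma)^{2(L-i-1)}\geq 1$, we have
\begin{align*}
    y_q&\leq B_{i+1,t}(a)+\left(d_t(z)-d_t(a)\right)+(q+1)\eta\\
    &\leq \beta(1+\gamma)d_t(a)+\left(d_t(z)-d_t(a)\right)+\gamma D_t(z)\\
    &\leq \beta(1+2\gamma)D_t(z)\leq B_{i,t}(z),
\end{align*}
where the second inequality uses $q+1\leq n$ and the third uses $d_t(a)\leq d_t(z)\leq D_t(z)$.
Hence, $y_0,\dots,y_q$ all belong to $Y$.
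We obtain a full path by staying at $\Start$ in layers $0,\dots,h-q-2$ and then visiting $(v_0,y_0),\dots,(v_q,y_q),\Goal$.
\end{proof}
Since $s\in\bm{A}_{i+1}$, a full path always exists for some $h\leq 2n$.

\paragraph{Choosing parents.}
Our algorithm is given in Algorithm~\ref{alg:tree}.
For each $i<L$ and each reachable hub $z\in\bm{A}_i\setminus\{s\}$, it stores a length $\bm{h}_{z,i}$ and a full path $\bm{P}_{z,i}$ of the corresponding layered graph.
Each edge $(u,y)\to(v,y')$ of type~(c) on a stored path makes the \emph{offer} $(y',u)$ to the vertex $v$.
Each vertex other than $s$ accepts its lexicographically smallest offer, where vertices are compared in an arbitrary fixed order.

\begin{algorithm}[t!]
\caption{Low-recourse algorithm for the shortest path tree problem}\label{alg:tree}
\Procedure{\textnormal{\textsc{UpdateTree}$(t)$}}{
    Compute $d_t$ and the budgets\;
    \For{$i\in\{0,\dots,L-1\}$ and $z\in\bm{A}_i\setminus\{s\}$}{
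        \uIf{$d_t(z)=\infty$}{
            Discard $\bm{P}_{z,i}$ if it is stored\;
        }
        \uElseIf{a phase of $z$ begins at time $t$, or $\bm{H}_t(z,i,\bm{h}_{z,i})$ has no full path}{
            $\bm{h}_{z,i}\leftarrow$ the smallest power of two $h\geq 2$ such that $\bm{H}_t(z,i,h)$ has a full path\;\label{line:length}
            $\bm{P}_{z,i}\leftarrow\textsc{Sample}(\bm{H}_t(z,i,\bm{h}_{z,i}),\Start,\Goal)$\;\label{line:restart}
        }
        \Else{
            $\bm{P}_{z,i}\leftarrow\textsc{Repair}(\bm{H}_{t-1}(z,i,\bm{h}_{z,i}),\bm{H}_t(z,i,\bm{h}_{z,i}),\bm{P}_{z,i})$\;
        }
    }
    \For{$v\in V\setminus\{s\}$}{
        Set $\parent_t(v)=u$ if $(y,u)$ is the smallest offer to $v$, and $\parent_t(v)=\bot$ if $v$ has no offer\;
    }
}
\end{algorithm}

\subsection{Approximation Ratio}\label{subsec:tree-approx}

Fix a time $t$ and an outcome of all the random choices.
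For $v\neq s$, let $\lambda(v)$ be the smallest label offered to $v$, with $\lambda(v)=\infty$ if there is no offer.
Let $\lambda(s)=0$.

\begin{lemma}\label{lem:label}
If a node $(v,y)$ lies on a stored path, then $\lambda(v)\leq y$.
\end{lemma}
\begin{proof}
Suppose that the node lies on $\bm{P}_{z,i}$.
We use downward induction on $i$.
The claim is immediate if $v=s$, or if the path enters $(v,y)$ by an edge of type~(c).

Otherwise, the path enters by an edge of type~(b).
Then $v\in\bm{A}_{i+1}\setminus\{s\}$ and $B_{i+1,t}(v)\leq y$.
The first fact implies $i+1<L$, so this case does not occur for $i=L-1$.
The second implies that $v$ is reachable.
Hence, the path $\bm{P}_{v,i+1}$ is stored, and its node just before $\Goal$ is $(v,y')$ for some $y'\leq B_{i+1,t}(v)$.
The induction hypothesis gives $\lambda(v)\leq y'\leq y$.
\end{proof}

\begin{lemma}\label{lem:approx}
The parents chosen by Algorithm~\ref{alg:tree} form a $(1+\epsilon)$-approximate shortest path tree at time $t$.
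\end{lemma}
\begin{proof}
Suppose that $\parent_t(v)=u$.
Then some stored path contains an edge $(u,y)\to(v,\lambda(v))$.
By Lemma~\ref{lem:label} and the definition of type~(c) edges, we have $(u,v)\in E$ and
\begin{align}
    \lambda(u)+w_t(u,v)\leq y+w_t(u,v)\leq\lambda(v).\label{eq:descent}
\end{align}
In particular, $\lambda(u)$ is finite, so either $u=s$ or $u$ has a parent.
Weights are positive, and hence $\lambda$ strictly decreases along parent pointers.
Following these pointers from $v$ must therefore lead to $s$.
By~\eqref{eq:descent}, the resulting $s$-$v$ path has weight at most $\lambda(v)$.
Thus, the parents form a tree, and all its vertices are reachable.

Conversely, let $v\neq s$ be reachable.
Since $\bm{A}_0=V$, the path $\bm{P}_{v,0}$ is stored, and it contains a node $(v,y)$ with $y\leq B_{0,t}(v)$.
Lemma~\ref{lem:label} and~\eqref{eq:budget} give $\lambda(v)\leq(1+\epsilon)d_t(v)$.
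Hence, $v$ belongs to the tree, and its tree path is short enough.
\end{proof}

\subsection{Recourse}\label{subsec:tree-rec}

The parent of a vertex is determined by the offers made to it.
Consequently, the recourse is at most the total number of offers that are made or withdrawn.
For a rank $i<L$, a vertex $z\neq s$, and a phase $I$ of $z$, let $\bm{R}(z,i,I)$ be the number of offers made or withdrawn by the paths that are stored as $\bm{P}_{z,i}$ during $I$.
This includes the withdrawals that occur when the phase ends.

\begin{lemma}\label{lem:phase}
We have $\E[\bm{R}(z,i,I)]=O(\log^2 n\cdot\log N)$.
\end{lemma}
\begin{proof}
The phase $I$ is determined by the input.
Fix a shortest $s$-$z$ path at the last time of $I$, without looking at the random choices.
Let $\bm{q}$ be the number of edges that follow the last vertex of $\bm{A}_{i+1}$ on this path.
If $i+1<L$, then $\Pr[\bm{q}\geq j]\leq(1-2^{-i-1})^j$ for every $j\geq 0$.
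If $i+1=L$, then $\bm{q}+1\leq n\leq 2^L$.
In either case,
\begin{align}
    \E[\bm{q}+1]\leq 2^{i+1}.\label{eq:hops}
\end{align}

We now condition on all the hub sets and assume that $z\in\bm{A}_i$, since $\bm{R}(z,i,I)=0$ otherwise.
Let $h^*$ be the smallest power of two that is at least $\bm{q}+2$, so that $h^*\leq 2(\bm{q}+1)\leq 2n$.
By Lemma~\ref{lem:feasible}, the graph $\bm{H}_t(z,i,h^*)$ has a full path at the last time of $I$.
As edges only disappear, it has one throughout $I$.
Thus, Line~\ref{line:length} never chooses a length above $h^*$ during $I$.
Moreover, each execution of this line in $I$ after the first strictly increases the length, because at that moment neither the current length nor any smaller one admits a full path.

It follows that $I$ splits into subintervals in which the algorithm uses distinct lengths $h\leq h^*$.
Given the hub sets, these subintervals and their layered graphs are fixed: they do not depend on the choices made in \textsc{Sample} and \textsc{Repair}.
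Therefore, Theorem~\ref{thm:layered} applies to each subinterval.
The first path of a subinterval makes at most $h$ offers, and discarding its last path withdraws at most $h$.
In between, each changed node withdraws at most two offers and makes at most two.
The conditional expectation of $\bm{R}(z,i,I)$ is thus at most
\[
    \sum_{h\in\{2,4,\dots,h^*\}}\left(2h+4h\log^2 h\cdot\ln N\right)=O\left((\bm{q}+1)\log^2 n\cdot\log N\right).
\]
Finally, the event $z\in\bm{A}_i$ has probability $2^{-i}$ and is independent of $\bm{q}$.
The claim now follows from~\eqref{eq:hops}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The approximation guarantee is Lemma~\ref{lem:approx}.
There are $L$ ranks and $n-1$ vertices other than $s$, and each vertex has $O(\gamma^{-1}\log(nW))$ phases.
By Lemma~\ref{lem:phase}, the expected recourse is
\[
    O\left(L\cdot n\cdot\gamma^{-1}\log(nW)\cdot\log^2 n\cdot\log N\right).
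\]
Substituting $L=O(\log n)$, $\gamma^{-1}=O(\epsilon^{-1}\log n)$, and $\log N=O(\log(n/\epsilon))$ yields the stated bound.
An update consists of one distance computation and computations on polynomially many layered graphs of polynomial size, so it takes polynomial time.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section, we show that approximation and randomness are both needed, and that Theorem~\ref{thm:tree} cannot be improved by more than a polylogarithmic factor.

\begin{proof}[Proof of Theorem~\ref{thm:lb-exact}]
Take a directed path $s=p_0,p_1,\dots,p_k$, two gateways $g_0$ and $g_1$, and $k$ further vertices, which we call leaves.
Add an edge $e_j=(p_j,g_{j\bmod 2})$ for each $0\leq j\leq k$, and an edge from each gateway to each leaf.
The graph has $n=2k+3$ vertices and $O(n)$ edges.
At time $t\in\{1,\dots,k\}$, we delete $e_{t-1}$.

At every time $0\leq t\leq k$, the gateway $g_{t\bmod 2}$ is at distance $t+1$, while the other gateway is at distance at least $t+2$.
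Hence, in an exact tree, the parent of every leaf is $g_{t\bmod 2}$.
The recourse is at least $k^2$.
\end{proof}

\begin{theorem}\label{thm:lb-eps}
Let $0<\epsilon\leq 1/4$, $W\geq 9\epsilon^{-2}$, and $n\geq 4$.
There is an instance on which every sequence of $(1+\epsilon)$-approximate shortest path trees has recourse $\Omega(\epsilon^{-1}n\log W)$.
\end{theorem}
\begin{proof}
The source has an edge to each of two gateways, and each gateway has an edge of weight $1$ to each of $n-3$ leaves.
Define $y_0=\lceil\epsilon^{-1}\rceil+1$ and $y_{j+1}=\lfloor(1+\epsilon)y_j\rfloor+1$.
Then $y_0\leq 3/\epsilon$ and
\[
    (1+\epsilon)y_j<y_{j+1}\leq(1+2\epsilon)y_j.
\]
For $J=\lfloor(\ln W)/(4\epsilon)\rfloor$, we have $J\geq 4$ and $y_J\leq(3/\epsilon)\sqrt{W}\leq W$.

Initially, the two edges leaving $s$ have weights $y_0-1$ and $y_1-1$.
At time $t\in\{1,\dots,J-1\}$, we raise the weight $y_{t-1}-1$ to $y_{t+1}-1$.
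The two paths to a leaf at time $t$ have weights $y_t$ and $y_{t+1}$, and only the former is a $(1+\epsilon)$-approximation.
The gateway on that path alternates with $t$.
Therefore, the recourse is at least $(n-3)(J-1)$.
\end{proof}

The remaining bounds use a common graph.
For $2\leq\Delta\leq k$, let $G_{k,\Delta}$ consist of the source $s$, two sets $X$ and $X'$ of $k$ vertices each, and a target $z$.
There is an edge from $s$ to each vertex of $X$, and from each vertex of $X'$ to $z$.
In addition, each vertex of $X'$ has incoming edges from $\Delta$ vertices of $X$, which we call \emph{middle edges}.
The graph has $n=2k+2$ vertices and $m=k(\Delta+2)$ edges.

\begin{proof}[Proof of Theorem~\ref{thm:lb-det}]
Run the algorithm on $G_{k,\Delta}$.
As long as some vertex of $X'$ has at least two incoming edges, delete the one that the current tree uses.
Each of these $k(\Delta-1)\geq m/4$ deletions changes a parent.
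Since the algorithm is deterministic, the sequence can be fixed in advance.
\end{proof}

\begin{theorem}\label{thm:lb-rand}
On unweighted graphs, the following worst-case bounds hold regardless of the approximation ratio.
\begin{enumerate}
\itemsep=0pt
\item[(i)] Any randomized online algorithm for trees has expected recourse $\Omega(n\log n)$.
\item[(ii)] For a single pair, the (expected) recourse exceeds the offline optimum by a factor of $\Omega(m)$ for any deterministic online algorithm, and of $\Omega(\log n)$ for any randomized one.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i), process the vertices of $X'$ in $G_{k,k}$ one at a time, and delete the incoming edges of each in uniformly random order until only one is left.
When $j$ of them remain, the next deletion hits the tree with probability $1/j$.
The expected recourse is at least $k\sum_{j=2}^k 1/j$, and by averaging, some fixed sequence attains this bound.

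For (ii), we delete all the middle edges but one, one at a time.
An offline algorithm uses the surviving path from the beginning and has recourse $3$.
Against a deterministic algorithm, we always delete the middle edge in use, which forces $k\Delta-1\geq m/4$ changes.
Against a randomized algorithm, we delete the edges in uniformly random order, which forces $\sum_{j=2}^{k\Delta}1/j=\Omega(\log n)$ changes in expectation.
Again, some fixed order attains this bound.
\end{proof}

\end{document}
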